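# A short proof of the Wasserstein inverse bound for convolution mixture models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen (2013) bounded the quadratic Wasserstein distance between two mixing measures with bounded support in terms of the total variation distance between their convolution mixtures. This paper gives a short, self-contained proof of that theorem. The mixing measures are coupled by resampling from a maximal coupling of their smoothed versions, and the cost of the coupling is bounded by Plancherel's identity. The proof reaches the endpoint exponent excluded from the original statement, and does not need a symmetric likelihood. Posterior contraction rates for Dirichlet process mixtures follow without tests or entropy estimates.

## 1. Introduction

In a convolution mixture model the data have density $p_G(x)=\int f(x-\theta)\,dG(\theta)$, where $f$ is a known density on $\mathbb R^d$ and $G$ is an unknown mixing measure. A rate for estimating $p_G$ becomes a rate for estimating $G$ once an *inverse bound* is available, that is, an upper bound on a distance between $G$ and $G'$ in terms of a distance between $p_G$ and $p_{G'}$.

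The basic result of this kind is Theorem 2 of Nguyen [12]. For mixing measures on a bounded set, it bounds $W_2^2(G,G')$ by a power of the total variation distance $V(p_G,p_{G'})$ when $f$ is ordinary smooth, and by a power of $1/\log(1/V)$ when $f$ is supersmooth. It is the identifiability theorem of [12] that covers infinite mixtures, and the Dirichlet process rates there rest on it; see [13] for a recent survey. (Theorem 1 of [12] extends a locally uniform bound for finite mixtures that was later found to be incorrect [11]. It is not treated here.)

The proof in [12] smooths both measures with a band-limited kernel and then transports one smoothed measure to the other. The smoothed measures have unbounded support. The proof therefore needs a weighted total variation inequality [15, Theorem 6.15], two moment interpolation inequalities and a limit in the order of the moments, as well as a deconvolution kernel. Related smoothing arguments appear in [4, 5, 6]. More recent inverse bounds [1, 14] concern $W_1$, and passing from them through $W_2^2\le \operatorname{Diam}(\Theta)\,W_1$ loses half of the exponent in the supersmooth case. The Fourier bounds for $W_2$ in [3] require one measure to dominate a multiple of the volume measure, so they do not apply to a pair of discrete measures.

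Our contribution is to remove these intermediate steps. We use the smoothed measures only to decide which points of $G$ and $G'$ are matched. When the matching fails, the cost is paid between the *original* points, and is at most the squared diameter of the parameter space. The second moment of the kernel then suffices, and the proof reduces to one coupling and one application of Plancherel's identity. Band-limited smoothing and the use of Plancherel's identity are taken from the earlier proofs. The coupling is a smooth counterpart of the cell-by-cell couplings used for entropy and prior mass estimates in [12] and [6].

Section 2 states a basic inequality and the inverse bound. Sections 3 and 4 give consequences for posterior distributions. The remaining proofs are in Section 5. The proof of the inverse bound, in Sections 5.1 and 5.3, is independent of the Bayesian material.

### Notation

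Throughout, $\Theta\subset\mathbb R^d$ is a Borel set of diameter at most $D\in(0,\infty)$, and $\mathcal P(\Theta)$ is the set of probability measures on it. We write $V(p,p')=\frac12\|p-p'\|_{L_1}$, and $K$ for the Kullback–Leibler divergence. The Fourier transform is $\tilde\mu(\omega)=\int e^{-i\langle\omega,x\rangle}d\mu(x)$. For $M\ge0$ and $\delta>0$, let

$$
E_M=\{\omega:|\omega_j|\ge M\text{ for all }j\},\qquad \Omega_\delta=E_M\cap[-1/\delta,1/\delta]^d .
$$

Constants denoted by $C$ may change from line to line.

## 2. Transportation distances and mixture densities

### 2.1. A smoothing inequality

Recall that $W_2^2(G,G')$ is the infimum of $\mathbb E\|\theta-\theta'\|^2$ over all couplings of $\theta\sim G$ and $\theta'\sim G'$.

Fix a nonzero smooth function $\psi$ supported in $[-\frac12,\frac12]^d$, and let $k$ be the probability density proportional to $|\tilde\psi|^2$. It is a Schwartz function. Its transform is an autocorrelation of $\psi$, up to a constant, and so vanishes outside $[-1,1]^d$. Put $\kappa=\int\|x\|^2k(x)\,dx$, a constant depending only on $d$.

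**Lemma 1.** *Let $M\ge 0$. There is $C=C(d,D,M)$ such that, for all $G,G'\in\mathcal P(\Theta)$ and $0<\delta\le1$,*

$$
W_2^2(G,G')\le 5\kappa\delta^2+C\delta^3+C\,\|\tilde G-\tilde G'\|_{L_2(\Omega_\delta)}. \tag{1}
$$

### 2.2. Identifiability in convolution mixture models

**Theorem 1.** *Let $f$ be a density on $\mathbb R^d$, let $M\ge0$, and let $\beta,\gamma,d_0>0$. For $G,G'\in\mathcal P(\Theta)$ write $V=V(p_G,p_{G'})$.*

(1) Ordinary smooth case. *If $|\tilde f(\omega)|\ge d_0\prod_j(1+|\omega_j|)^{-\beta}$ on $E_M$, then*

$$
W_2^2(G,G')\le C\,V^{m_*},\qquad m_*=\frac{4}{4+(2\beta+1)d},
$$

*where $C=C(d,D,M,\beta,d_0)$.*

(2) Supersmooth case. *If $|\tilde f(\omega)|\ge d_0\exp(-\sum_j|\omega_j|^\beta/\gamma)$ on $E_M$, then*

$$
W_2^2(G,G')\le 6\kappa\,(2d/\gamma)^{2/\beta}\,(-\log V)^{-2/\beta}
$$

*whenever $V\le V_0$, where $V_0=V_0(d,D,M,\beta,\gamma,d_0)>0$.*

**Remark.** (i) Theorem 1 contains Theorem 2 of [12]. There the lower bounds on $|\tilde f|$ are imposed as all coordinates of $\omega$ tend to infinity, understood in absolute value. This gives our hypotheses for some $M$. The further assumptions in [12], that $f$ is symmetric and $\tilde f$ has no zeros, are not needed. The ordinary smooth conclusion of [12] is a bound by $V^m$ for each $m<m_*$ as $V\to0$. By part (1), it holds with constant $1$.

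(ii) The proof in [12] estimates $\int\tilde f^{-2}$ over the whole cube $[-1/\delta,1/\delta]^d$, and so in effect treats the case $M=0$. For $d=1$ this loses nothing, because $\tilde f$ is continuous and has no zeros there. For $d\ge2$ the tail condition gives no rate of decay near the coordinate hyperplanes. The only purpose of the last paragraph in the proof of Lemma 1 is to cover this additional case.

(iii) The leading constant in part (2) is a function of $d$ and $\beta$ multiplied by $\gamma^{-2/\beta}$. The last factor is omitted in [12], where the proof is written for $\gamma=1$. The following example shows that the dependence on $\gamma$ is unavoidable.

**Example 1.** Let $f$ be the standard Cauchy density, so that $d=\beta=\gamma=1$. For $S\sim\operatorname{Bin}(n,\frac12)$, let $G$ and $G'$ be the laws of $S/n$ conditioned on $S$ being even and odd, respectively. Their supports are $1/n$ apart, so $W_2(G,G')\ge1/n$.

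The function $p_G-p_{G'}$ is $2^{1-n}$ times an $n$th difference of $f$ with step $1/n$. From $f(x)=\pi^{-1}\operatorname{Im}(x-i)^{-1}$ we get $|f^{(n)}|\le n!\,f$, and hence $V\le n!/(2n)^n\le2^{-n}$. Thus

$$
W_2^2(G,G')\ge(\log2)^2(-\log V)^{-2}.
$$

Dilating $f,G,G'$ by $1/\gamma$ gives the transform $e^{-|\omega|/\gamma}$, leaves $V$ unchanged and multiplies $W_2^2$ by $\gamma^{-2}$.

## 3. Posterior contraction for mixing measures

Let $X=(X_1,\dots,X_n)$ be an i.i.d. sample from $p_{G_0}$, where $G_0\in\mathcal P(\Theta)$. Given a prior $\Pi$ on $\mathcal P(\Theta)$, define the posterior risk

$$
R_n=\mathbb E_{G_0}\int W_2^2(G_0,G)\,d\Pi(G\mid X).
$$

By Markov's inequality, the posterior contracts in $W_2$ at the rate $R_n^{1/2}$. Lemma 1 involves only Fourier coefficients, and these can be controlled one at a time. For this reason a prior mass condition is all that is required.

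**Theorem 2.** *Suppose that $n^{-1/2}\le\varepsilon\le1$ and*

$$
\Pi\bigl(G:K(p_{G_0},p_G)\le\varepsilon^2\bigr)\ge e^{-n\varepsilon^2}. \tag{2}
$$

*Then the bounds of Theorem 1 hold, under the respective conditions on $f$, with $R_n$ in place of $W_2^2(G,G')$ and $\varepsilon$ in place of $V$. The values of $C$ and $V_0$ may change.*

**Remark.** The proof uses the information-theoretic method of Barron [2] and Zhang [16]. The idea of controlling a posterior through the concentration of a simple estimator is due to Giné and Nickl [9].

## 4. Example: Dirichlet process mixtures

Let $\Pi$ be the Dirichlet process $\operatorname{DP}(\nu,P_0)$ with $\nu>0$ and $P_0\in\mathcal P(\Theta)$.

**Assumptions B.**

(B1) For some $c>0$, every ball of radius $\eta\le1$ centered in $\Theta$ has $P_0$-mass at least $c\eta^d$.

(B2) For some $C_1,a>0$, $K(f(\cdot-\theta),f(\cdot-\theta'))\le C_1\|\theta-\theta'\|^a$ for all $\theta,\theta'\in\Theta$.

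**Theorem 3.** *Assume* (B1) *and* (B2). *For large $n$, we have $R_n\le C(\log n/n)^{am_*/(2d+2a)}$ in the ordinary smooth case, and $R_n\le C(\log n)^{-2/\beta}$ in the supersmooth case.*

**Remark.** The supersmooth rate is that of [12, Theorem 6]. For $a=2$, the ordinary smooth rate is the one stated there, with $d'=d$ now allowed. That theorem asserts the same ordinary smooth rate for $a<2$, which we do not recover. The prior mass estimate below is a standard one; compare [8, Lemma 6.1] and [12, Lemma 5].

*Proof.* Put $\eta=(\log n/n)^{1/(d+a)}$ and $t=\eta^a$. Partition $\Theta$ into the Voronoi cells $S_1,\dots,S_N$ of a maximal $\eta$-separated subset. Then $N\le C\eta^{-d}$, each cell has diameter at most $2\eta$, and by (B1) the numbers $\alpha_i=\nu P_0(S_i)$ lie in $[\eta^d/C,\nu]$.

The vector $w=(G(S_i))_i$ has the Dirichlet density $\Gamma(\nu)\prod_i w_i^{\alpha_i-1}/\Gamma(\alpha_i)$. Consider the event that

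$$
w_i\ge(1-t)G_0(S_i)+t/(2N)\quad\text{for all } i.
$$

This is a simplex of volume $(t/2)^{N-1}/(N-1)!$. On it, $\prod_iw_i^{\alpha_i-1}\ge\prod_iw_i^{\alpha_i}\ge(t/2N)^\nu$. Also $1/\Gamma(\alpha_i)=\alpha_i/\Gamma(1+\alpha_i)\ge\eta^d/C$. The event therefore has prior probability at least $\exp(-C\eta^{-d}\log n)=\exp(-Cnt)$.

On this event, $G_0$ and $G$ can be coupled so as to fall in the same cell with probability at least $1-t$. Joint convexity of $K$ and (B2) then give

$$
K(p_{G_0},p_G)\le C_1\bigl((2\eta)^a+tD^a\bigr)\le Ct.
$$

So (2) holds with $\varepsilon^2$ a large multiple of $t$, and Theorem 2 applies. ∎

## 5. Proofs

### 5.1. Proof of the inverse bound

*Proof of Lemma 1.* Let $k_\delta(x)=\delta^{-d}k(x/\delta)$, $q=G*k_\delta$ and $q'=G'*k_\delta$. Take a maximal coupling $(Z,Z')$ of $q$ and $q'$, so that $\Pr(Z\ne Z')=V(q,q')$. Given $(Z,Z')$, draw $\theta$ and $\theta'$ independently from

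$$
\frac{k_\delta(Z-\theta)\,dG(\theta)}{q(Z)}\qquad\text{and}\qquad\frac{k_\delta(Z'-\theta')\,dG'(\theta')}{q'(Z')}.
$$

By Bayes' formula, $\theta\sim G$, $\theta'\sim G'$, and each of $Z-\theta$ and $Z'-\theta'$ has density $k_\delta$. Using the triangle inequality when $Z=Z'$, and the diameter of $\Theta$ otherwise,

$$
\|\theta-\theta'\|^2\le2\|Z-\theta\|^2+2\|Z'-\theta'\|^2+D^2\,\mathbb I(Z\ne Z').
$$

Taking expectations,

$$
W_2^2(G,G')\le4\kappa\delta^2+D^2\,V(q,q'). \tag{3}
$$

Let $u=q-q'$, and let $B$ be the axis-parallel cube of side $4D$ centered at a point of $\Theta$. If $Z\notin B$, then $\|Z-\theta\|>D$. By the inequalities of Chebyshev and Cauchy–Schwarz,

$$
V(q,q')=\int u_+\le\Pr(Z\notin B)+\int_B|u|\le\frac{\kappa\delta^2}{D^2}+(4D)^{d/2}\|u\|_{L_2(B)}. \tag{4}
$$

Finally, $\tilde u=(\tilde G-\tilde G')\tilde k_\delta$, where $|\tilde k_\delta|\le1$ and $\tilde k_\delta$ vanishes outside $[-1/\delta,1/\delta]^d$. For $M=0$, Plancherel's identity gives $\|u\|_{L_2}\le\|\tilde G-\tilde G'\|_{L_2(\Omega_\delta)}$. Together with (3) and (4), this proves (1), without the term $C\delta^3$.

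For $M>0$, we replace Plancherel's identity by the inequality $\|v\|_{L_2}\le C\|\tilde v\|_{L_2(E_M)}$, valid for $v$ supported in $B$ (Lemma 2 below). Applied to $v=u-u\,\mathbb I_{B^c}$, it yields

$$
\|u\|_{L_2(B)}\le C\|\tilde G-\tilde G'\|_{L_2(\Omega_\delta)}+C\|u\|_{L_2(B^c)}.
$$

By Minkowski's inequality, the last norm is at most

$$
2\Bigl(\int_{\|x\|>D}k_\delta^2\Bigr)^{1/2}\le2\Bigl(\delta^6D^{-d-6}\int\|y\|^{d+6}k(y)^2dy\Bigr)^{1/2}=C\delta^3 .
$$

Again (1) follows from (3) and (4). ∎

*Proof of Theorem 1.* We have $|\tilde f|\,|\tilde G-\tilde G'|=|\tilde p_G-\tilde p_{G'}|\le2V$. So Lemma 1 gives, for $0<\delta\le1$,

$$
W_2^2(G,G')\le5\kappa\delta^2+C\delta^3+C\,V J(\delta),\qquad J(\delta)=\|1/\tilde f\|_{L_2(\Omega_\delta)}. \tag{5}
$$

If $V=0$, let $\delta\to0$. Otherwise we choose $\delta$ as follows, noting that $\Omega_\delta$ has volume at most $(2/\delta)^d$.

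(1) Here $J(\delta)\le d_0^{-1}(2/\delta)^{b}$ with $b=(2\beta+1)d/2$. Take $\delta=V^{1/(2+b)}$. Every term in (5) is then at most $C\delta^2=CV^{m_*}$.

(2) Here $J(\delta)\le d_0^{-1}(2/\delta)^{d/2}\exp(d\delta^{-\beta}/\gamma)$. Take $\delta^{-\beta}=\frac{\gamma}{2d}\log(1/V)$. Then $VJ(\delta)\le C\delta^{-d/2}V^{1/2}=o(\delta^2)$ as $V\to0$. For small $V$, the right side of (5) is therefore at most $6\kappa\delta^2$. ∎

### 5.2. Proof of the contraction theorem

*Proof of Theorem 2.* Write $p_G^n$ for the joint density of $n$ observations, and let $\bar p=\int p_G^n\,d\Pi(G)$. Restricting this integral to the set in (2) and applying Jensen's inequality gives $K(p_{G_0}^n,\bar p)\le2n\varepsilon^2$.

Consider two laws for $(X,G)$. Under $P$, $G\sim\Pi$ and $X\mid G\sim p_G^n$. Under $Q$, $X\sim p_{G_0}^n$ and $G\mid X\sim\Pi(\cdot\mid X)$. The conditional law of $G$ given $X$ is the same in both, so $K(Q,P)=K(p_{G_0}^n,\bar p)\le2n\varepsilon^2$.

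For a real measurable $g$ with $|g|\le1$, let $T=n^{-1}\sum_i g(X_i)-\int g\,p_G$. Hoeffding's lemma, applied conditionally on $G$, gives $\mathbb E_Pe^{\lambda T}\le e^{\lambda^2/(2n)}$. Averaging over $\lambda\sim N(0,n/2)$ yields $\mathbb E_Pe^{nT^2/4}\le\sqrt2$. The entropy inequality $\mathbb E_Qh\le K(Q,P)+\log\mathbb E_Pe^h$ now shows that

$$
\mathbb E_QT^2\le8\varepsilon^2+\frac{2\log2}{n}\le10\varepsilon^2 .
$$

Under $Q$, the average $n^{-1}\sum_ig(X_i)$ has mean $\int g\,p_{G_0}$ and variance at most $1/n\le\varepsilon^2$. Hence $\mathbb E_Q\bigl(\int g\,(p_G-p_{G_0})\bigr)^2\le22\varepsilon^2$.

Taking $g=\cos\langle\omega,\cdot\rangle$ and $g=\sin\langle\omega,\cdot\rangle$, we obtain

$$
|\tilde f(\omega)|^2\,\mathbb E_Q|\tilde G(\omega)-\tilde G_0(\omega)|^2\le44\varepsilon^2\qquad\text{for every }\omega.
$$

By Fubini's theorem and Jensen's inequality, $\mathbb E_Q\|\tilde G-\tilde G_0\|_{L_2(\Omega_\delta)}\le7\varepsilon J(\delta)$. The $Q$-expectation of (1) thus gives (5) with $R_n$ on the left and $\varepsilon$ in place of $V$. Choose $\delta$ as before. ∎

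### 5.3. An auxiliary lemma

The following is a classical form of the uncertainty principle; see [10] or [7] for background. It was used only for $M>0$, and we include its proof.

**Lemma 2.** *If $v\in L_2(\mathbb R^d)$ vanishes outside an axis-parallel cube of side $\ell$, then $\|v\|_{L_2}\le C(d,\ell,M)\,\|\tilde v\|_{L_2(E_M)}$.*

*Proof.* Translate the cube to $[0,\ell]^d$, and first let $d=1$. The map $v\mapsto(2\pi)^{-1/2}\tilde v$ from $L_2[0,\ell]$ to $L_2[-M,M]$ has a square-integrable kernel. It is therefore compact, and attains its norm $\lambda\le1$. If $\lambda=1$, then by Plancherel's identity some nonzero $v$ has $\tilde v=0$ outside $[-M,M]$. This is impossible, since $\tilde v$ is entire. So $\lambda<1$, and

$$
2\pi(1-\lambda^2)\|v\|_{L_2}^2\le\int_{|\omega|\ge M}|\tilde v|^2 .
$$

For general $d$, apply this inequality to one variable at a time, using Fubini's theorem. A Fourier transform in one variable preserves the support condition in the others. ∎
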